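\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
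\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Homological multiplicities via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Sayag proved that a $p$-adic spherical space with finite multiplicities has finite homological multiplicities, and that their Euler characteristic is constant in induced families. We give a short proof of both results from the classical theory of parabolic induction and Nakayama's lemma. It uses neither the finite generation theorem of Aizenbud, Avni and Gourevitch, nor the Bernstein center, nor second adjointness. The same argument computes the homological multiplicities of cuspidal representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field and $G$ the group of $F$-points of a connected reductive $F$-group. Fix a closed subgroup $H\subset G$ and a smooth character $\eta$ of $H$. Put $X=H\backslash G$ and $V=\ind_H^G\eta$. For trivial $\eta$, this compactly induced representation is the Schwartz space $\Sc(X)$. The \emph{homological multiplicities} of a smooth representation $\pi$ of $G$ are
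$$m^i(\pi):=\dim\Ext^i_G(V,\pi),\qquad i\ge 0.$$
They were brought into the study of branching laws by Prasad \cite{Pra18}. Throughout the paper we make two assumptions.
\begin{enumerate}[(a)]
\item A minimal parabolic subgroup of $G$ has finitely many orbits on $X$.
\item $m^0(\pi)<\infty$ for every irreducible $\pi$, and hence for every $\pi$ of finite length.
\end{enumerate}
They hold for symmetric spaces and for many other spherical varieties (see \cite{Del,SV}).

Our main purpose is to give a short proof of the following theorem of Aizenbud and Sayag \cite[Theorems A and 3.1]{AS}.

\begin{introtheorem}[See Theorem \ref{thm:fin} for a version with coefficients]\label{A}
If $\pi$ has finite length, then $m^i(\pi)<\infty$ for all $i\geq 0$.
\end{introtheorem}

The representations called admissible in \cite{AS} are taken there to be finitely generated, that is, of finite length. The wider meaning of the word is treated in Appendix \ref{app}.

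Since $\Ext_G^i$ vanishes for large $i$, Theorem \ref{A} allows one to form
$$p(\pi):=\sum_i m^i(\pi)\,t^i\in\Z[t],\qquad \EP(\pi):=\sum_i(-1)^i m^i(\pi).$$
With a few more lines, the proof also gives \cite[Theorems B and E(4)]{AS}.

\begin{introtheorem}[See \S\ref{sec:eu}]\label{B}
Let $P=MN$ be a parabolic subgroup of $G$, and let $\tau$ be a representation of $M$ of finite length. Then $\EP(i_P^G(\chi\tau))$ has the same value for all $\chi$ in the torus $\fX_M$ of unramified characters of $M$.
\end{introtheorem}

For cuspidal representations of $G$ we recover \cite[Theorem C]{AS} in the following form. As in \cite[\S6]{AS}, the subgroup is here assumed to be algebraic.

\begin{introtheorem}[See \S\ref{sec:cusp}]\label{C}
Suppose that $H$ is the group of $F$-points of an algebraic subgroup. Let $\rho$ be an irreducible cuspidal representation of $G$. Then $\fX'=\{\chi\in\fX_G\mid m^0(\chi\rho)\neq0\}$ is a smooth closed subvariety, $m^0(\chi\rho)$ is locally constant on it, and
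$$p(\chi\rho)=\begin{cases} m^0(\chi\rho)\,(1+t)^{\dim\fX_G-\dim\fX'}&\text{if }\chi\in\fX',\\ 0&\text{otherwise.}\end{cases}$$
\end{introtheorem}

The factor $m^0(\chi\rho)$ is missing from the statement in the arXiv version of \cite{AS}. It is needed: if $G$ is compact and $H$ is trivial, then $p(\rho)=\dim\rho$.

The proofs of Theorems \ref{A} and \ref{B} in \cite{AS} rest on the theorem that $V^K$ is finitely generated over the Hecke algebra, for every compact open subgroup $K$. That theorem is due to Aizenbud, Avni and Gourevitch \cite{AAG} and was completed in \cite[Appendix B]{AGS}. Its proof uses the Bernstein decomposition, second adjointness, finiteness over the Bernstein center, the homology of the stabilizers of parabolic orbits, and specialization at a transcendental character. One then needs the Noetherian property of Hecke algebras to pass to $\Ext$ groups. More direct arguments for the constancy of $\EP$ were given by Cai and Fan \cite{CF} and, for branching problems, by Prasad \cite[\S8]{Pra23}. Both papers take the finite generation theorem as an input.

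We use none of these tools. As in \cite{AS}, we attach to an irreducible cuspidal representation $\rho$ of $M$ a quasi-coherent sheaf $\cF$ on $\fX_M$. The point is that only its stalks have to be controlled.

\begin{introtheorem}[See Theorem \ref{thm:sheaf}]\label{D}
Let $\chi\in\fX_M$, and let $\C_\chi$ be the skyscraper sheaf at $\chi$.
\begin{enumerate}
\item The space $\Ext^i_G(V,i_P^G(\chi^{-1}\tilde\rho))$ is dual to $\Tor_i^{\cO(\fX_M)}(\cF,\C_\chi)$.
\item The stalk of $\cF$ at $\chi$ is finitely generated.
\end{enumerate}
\end{introtheorem}

The reason for (2) is simple. At a fixed level, the contribution of one $P$-orbit to the Jacquet module of $V$ is a direct sum of lines permuted by the center of $M$. It is therefore a direct sum of cyclic modules, usually infinitely many. Over a Noetherian local ring, a submodule of such a sum is finitely generated as soon as its fiber is finite dimensional, by Nakayama's lemma in each coordinate. Assumption (b) provides the finiteness of the fibers.

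Theorem \ref{A} follows by dimension shifting, and Theorem \ref{B} by counting ranks over a discrete valuation ring. We neither need nor reprove the global coherence and perfectness statements that serve as intermediate steps in \cite{AS}.

\subsection{Structure of the paper}
The classical results that we quote are listed in \S\ref{sec:prel}. Theorem \ref{D} is proved in \S\ref{sec:sheaf}. Theorems \ref{A}, \ref{B} and \ref{C} are deduced in \S\ref{sec:fin}, \S\ref{sec:eu} and \S\ref{sec:cusp}. Appendix \ref{app} deals with two variants of the hypotheses and is not used elsewhere.

\subsection{Acknowledgments}
Several ideas are borrowed. The multiplicity sheaf and the use of tensor products in place of $\Hom$ come from \cite{AS}; homology with coefficients in functions on a torus of characters appears earlier in \cite{BlD}. The descending induction along the orbit filtration is that of \cite[\S2.2]{AAG}, and the first step of Lemma \ref{lem:nak} is a relative of \cite[Lemma 2.3.4]{AAG}, which treats torsion-free modules. For Borel orbits, coinvariants like those in Lemma \ref{lem:orb} are studied in \cite{Sak}. Lemma \ref{lem:av} is a form of the classical averaging argument for the projectivity of cuspidal representations (cf.\ \cite[\S2]{BZ76}). Dimension shifting from cuspidally induced representations is used in \cite{Pra18}. What we add is the combination of Lemmas \ref{lem:nak} and \ref{lem:orb}, and the observation that stalks suffice.

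\section{Preliminaries}\label{sec:prel}

All representations are smooth and complex. We write $\cM(G)$ for the category of representations of $G$, $\tilde\sigma$ for the smooth dual of $\sigma$, and $\sigma_J$ for its coinvariants under a subgroup $J$. Averaging over a compact open subgroup $K$ is denoted by $e_K$.

\subsection{Parabolic induction}

\begin{notation}
Let $P=MN$ be a parabolic subgroup of $G$, possibly $G$ itself.
\begin{itemize}
\item $i_P^G$ and $r_P^G$ are normalized induction and the normalized Jacquet functor.
\item $M^0$ is the common kernel of the absolute values of the $F$-rational characters of $M$. It contains every compact subgroup, and $M/M^0$ is a lattice.
\item $\cO_M=\C[M/M^0]$ is the ring of regular functions on $\fX_M$. Its local ring at $\chi$ is $\cO_{M,\chi}$, with residue field $\C_\chi$. We regard $\cO_M$-modules as representations of $M$.
\item $\Lambda_M$ is the group of values, at a fixed uniformizer $\varpi$, of the cocharacters of the maximal split central torus of $M$. It is discrete and cocompact in the center of $M$, and it embeds in $M/M^0$ with finite index. In particular $\cO_M$ is free over $\C[\Lambda_M]$.
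\end{itemize}
\end{notation}

\begin{theorem}[Classical]\label{thm:cl}
The following hold for $G$ and for its Levi subgroups.
\begin{enumerate}
\item\label{cl:ind} The functors $i_P^G$ and $r_P^G$ are exact, and $r_P^G$ is left adjoint to $i_P^G$. Induction commutes with smooth duality and can be done in stages.
\item\label{cl:len} Induction and smooth duality preserve finite length, and $\tilde{\tilde\pi}\cong\pi$ if $\pi$ has finite length. Every irreducible representation is a quotient of some $i_P^G\rho$ with $\rho$ irreducible cuspidal.
\item\label{cl:cusp} An irreducible cuspidal representation $\rho$ has a unitary unramified twist. For $u\in\rho$ and $K$ compact open, the function $g\mapsto e_Kgu$ has compact support modulo the center.
\item\label{cl:dim} The category $\cM(G)$ has enough projectives, and $\Ext^i_G=0$ for large $i$.
\end{enumerate}
\end{theorem}

For \eqref{cl:ind}--\eqref{cl:cusp} see \cite[\S2]{BZ77} or \cite[Chapter VI]{Ren}. For \eqref{cl:dim} see \cite[Theorem 29]{BR} or \cite[\S2]{Pra18}. The vanishing in \eqref{cl:dim} is not needed for Theorem \ref{A}.

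We also use the following facts from \cite[\S1]{BZ76}. Suppose that a $\sigma$-compact $l$-group acts on an $l$-space $X$ with finitely many orbits, and let $\cL$ be an equivariant sheaf. Then each orbit $Y$ is locally closed and is homeomorphic to the quotient of the group by a stabilizer. The space $\Sc(X,\cL)$ of compactly supported sections has a finite invariant filtration whose successive quotients are the spaces $\Sc(Y,\cL)$.

\subsection{Tensor multiplicities}
For $U,\sigma\in\cM(G)$ put $U\otimes_G\sigma:=(U\otimes\sigma)_G$. The linear dual of this space is the space of invariant pairings, that is, $\Hom_G(U,\tilde\sigma)$. Hence $U\otimes_G-$ is exact when $U$ is projective.

Fix a projective resolution $V_\bullet\to V$, and let $\Tor_i^G(V,\sigma)$ be the homology of $V_\bullet\otimes_G\sigma$. A short exact sequence in $\sigma$ gives a long exact sequence of these groups, and
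\begin{equation}\label{eq:dual}
\Tor_i^G(V,\sigma)^*\cong\Ext^i_G(V,\tilde\sigma).
\end{equation}

For $W,\tau\in\cM(M)$ put
$$\cF_\tau(W):=(W\otimes\tau\otimes\cO_M)_M ,$$
where $M$ acts diagonally. This is an $\cO_M$-module through the last factor.

\begin{lemma}\label{lem:frob}
For $U\in\cM(G)$ and an $\cO_M$-module $E$ there is an isomorphism, natural in $U$ and $E$,
$$U\otimes_G i_P^G(\tau\otimes E)\cong\cF_\tau(r_P^GU)\otimes_{\cO_M}E.$$
\end{lemma}

\begin{proof}
With $\sigma=\tau\otimes E$, the right hand side is $r_P^GU\otimes_M\sigma$. Send $u\otimes f$ to $\int_{P\backslash G}[gu\otimes f(g)]\,dg$. The transpose of this map is the Frobenius isomorphism $\Hom_M(r_P^GU,\tilde\sigma)\to\Hom_G(U,i_P^G\tilde\sigma)$, so the map is bijective.
\end{proof}

\section{The multiplicity sheaf and its stalks}\label{sec:sheaf}

Fix a parabolic subgroup $P=MN$, an irreducible cuspidal representation $\rho$ of $M$, and a compact open subgroup $K\subset M$ with $\rho^K\neq0$. Write $\cO=\cO_M$ and $\Lambda=\Lambda_M$. The \emph{multiplicity sheaf} is the $\cO$-module
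$$\cF:=\cF_\rho(r_P^GV).$$
In view of \eqref{eq:dual}, the next statement contains Theorem \ref{D}.

\begin{theorem}\label{thm:sheaf}
$ $
\begin{enumerate}
\item\label{sh:tor} $\Tor_i^G(V,i_P^G(\rho\otimes E))\cong\Tor_i^{\cO}(\cF,E)$, naturally in the $\cO$-module $E$.
\item\label{sh:fg} For every $\chi\in\fX_M$, the stalk $\cF_\chi$ is finitely generated over $\cO_\chi$.
\end{enumerate}
\end{theorem}

The proof is assembled from three lemmas.

\begin{lemma}\label{lem:nak}
Let $R$ be a commutative Noetherian local ring with maximal ideal $\fm$. Let $D$ be an $R$-module with a finite filtration, each of whose successive quotients embeds in a direct sum of finitely generated modules. If $D/\fm D$ is finite dimensional over $R/\fm$, then $D$ is finitely generated.
\end{lemma}

\begin{proof}
$ $
\begin{enumerate}[{Step} 1.]
\item The case $D\subset\bigoplus_\alpha D_\alpha$, with each $D_\alpha$ finitely generated.\\
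Write $D=C+\fm D$ with $C$ finitely generated. All but finitely many of the projections $\pr_\alpha$ vanish on $C$, and for these $\pr_\alpha(D)=\fm\pr_\alpha(D)$. As $\pr_\alpha(D)\subset D_\alpha$ is finitely generated, Nakayama's lemma gives $\pr_\alpha(D)=0$. So $D$ lies in a finite partial sum, and is finitely generated.

\item The general case.\\
Let $D''=D/D'$ be the top quotient of the filtration. It is finitely generated by Step 1. Thus the outer terms of the exact sequence
$$\Tor_1^R(D'',R/\fm)\to D'/\fm D'\to D/\fm D$$
are finite dimensional, and so is the middle one. By induction on the length of the filtration $D'$ is finitely generated, and hence so is $D$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:orb}
The representation $r_P^GV$ has a finite filtration such that, for each successive quotient $W$, the $\C[\Lambda]$-module $W^K$ is a direct sum of cyclic modules.
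\end{lemma}

\begin{proof}
We have $V=\Sc(X,\cL)$ for the equivariant line bundle $\cL$ defined by $\eta$. By assumption (a), $P$ has finitely many orbits $Y$ on $X$. Taking $N$-coinvariants is exact, because $N$ is an increasing union of compact subgroups. Hence $r_P^GV$ has a finite filtration with quotients $W=\delta_P^{-1/2}\otimes\Sc(Y,\cL)_N$. The twist is trivial on $K$ and does not affect the claim, so we drop it.

The subgroup $J=KN$ is open in $P$, so its orbits $\Omega$ on $Y$ are open in $Y$. Therefore
$$W^K\cong W_K=\Sc(Y,\cL)_J=\bigoplus_{\Omega}\Sc(\Omega,\cL)_J .$$
Each summand has dimension at most one. Indeed, $\Sc(\Omega,\cL)$ is compactly induced from a character of a closed subgroup of $J$. It is thus a quotient of $\Sc(J)$, and $\dim\Sc(J)_J=1$ by the uniqueness of Haar measure.

Since $\Lambda$ normalizes $J$, it permutes the summands. The sum over one $\Lambda$-orbit is generated by any one of its terms, so it is cyclic.
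\end{proof}

\begin{lemma}\label{lem:av}
As a functor from $\cM(M)$ to $\cO$-modules, $\cF_\rho$ is a direct summand of
$$\Phi(W):=(W^K\otimes\rho^K\otimes\cO)_\Lambda .$$
In particular, $\cF_\rho$ is exact.
\end{lemma}

\begin{proof}
Let $q:\Phi(W)\to\cF_\rho(W)$ be induced by inclusion. Define $a:\cF_\rho(W)\to\Phi(W)$ by
$$a[w\otimes u\otimes f]=\int_{M/\Lambda}[e_Kgw\otimes e_Kgu\otimes gf]\,dg .$$
The integrand is a locally constant function on $M/\Lambda$, compactly supported by Theorem \ref{thm:cl}\eqref{cl:cusp}. By right invariance of $dg$, the formula descends to $M$-coinvariants. Both maps are $\cO$-linear and natural in $W$.

As $K$ fixes $e_Kgu$ and $gf$, in $\cF_\rho(W)$ we have
$$[e_Kgw\otimes e_Kgu\otimes gf]=[gw\otimes e_Kgu\otimes gf]=[w\otimes g^{-1}e_Kgu\otimes f].$$
So $qa$ is induced by the operator $Su=\int_{M/\Lambda}g^{-1}e_Kgu\,dg$ on $\rho$. This operator commutes with $M$, so it is a scalar by Schur's lemma. It does not change under an unramified twist of $\rho$. For a unitary twist and $0\ne u\in\rho^K$ we get $\langle Su,u\rangle=\int\|e_Kgu\|^2dg>0$. Hence $qa$ is a nonzero scalar.

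Finally, $\Phi$ is exact because $\cO$ is free over $\C[\Lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
\eqref{sh:tor} By Lemma \ref{lem:av}, the complex $\cF_\rho(r_P^GV_\bullet)$ is a resolution of $\cF$. By Lemma \ref{lem:frob},
$$\cF_\rho(r_P^GV_\bullet)\otimes_\cO E\cong V_\bullet\otimes_G i_P^G(\rho\otimes E).$$
Each term on the right is exact in $E$, so the resolution is flat. Now take homology.

\eqref{sh:fg} Apply $\cF_\rho$ to the filtration of Lemma \ref{lem:orb}. By Lemma \ref{lem:av}, we get a finite filtration of $\cF$ whose quotients embed in the modules $\Phi(W)$. The central subgroup $\Lambda$ acts on $\rho^K$ by a character, and $W^K$ is a direct sum of cyclic $\C[\Lambda]$-modules. Hence $\Phi(W)$ is a direct sum of cyclic $\cO$-modules. These properties survive localization at $\chi$.

The fiber $\cF\otimes_\cO\C_\chi\cong V\otimes_Gi_P^G(\chi\rho)$ has dual $\Hom_G(V,i_P^G(\chi^{-1}\tilde\rho))$, which is finite dimensional by assumption (b). So Lemma \ref{lem:nak} applies to $\cF_\chi$.
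\end{proof}

\section{Finiteness of the homological multiplicities}\label{sec:fin}

We prove Theorem \ref{A} with coefficients, since the argument is the same and \S\ref{sec:eu} needs them.

\begin{theorem}\label{thm:fin}
Let $P=MN$ be a parabolic subgroup, let $\chi\in\fX_M$, and let $R$ be a commutative Noetherian $\cO_{M,\chi}$-algebra. For every $\tau\in\cM(M)$ of finite length and every $i$, the $R$-module
$$T_i(\tau):=\Tor_i^G(V,i_P^G(\tau\otimes R))$$
is finitely generated.
\end{theorem}

By \eqref{eq:dual}, Theorem \ref{A} is the case $P=G$, $\chi=1$, $R=\C_\chi$, $\tau=\tilde\pi$.

\begin{proof}
$ $
\begin{enumerate}[{Step} 1.]
\item The case $\tau=i_Q^M\rho$, where $Q\subset M$ is a parabolic subgroup with Levi factor $L$, and $\rho\in\cM(L)$ is irreducible cuspidal.\\
Put $\psi=\chi|_L$. Through $\cO_L\to\cO_M$, the ring $R$ is an $\cO_{L,\psi}$-algebra. The map sending $f\otimes r$ to $g\mapsto f(g)\otimes gr$ identifies $\tau\otimes R$ with $i_Q^M(\rho\otimes R)$. Let $\cF$ be the multiplicity sheaf of $(QN,\rho)$. Induction in stages and Theorem \ref{thm:sheaf}\eqref{sh:tor} give
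$$T_i(\tau)\cong\Tor_i^{\cO_L}(\cF,R)\cong\Tor_i^{\cO_{L,\psi}}(\cF_\psi,R).$$
By Theorem \ref{thm:sheaf}\eqref{sh:fg}, $\cF_\psi$ has a resolution by free modules of finite rank. Hence $T_i(\tau)$ is finitely generated.

\item The general case.\\
We use induction on $i$, starting from $T_{-1}=0$. By the long exact sequence we may assume that $\tau$ is irreducible. By Theorem \ref{thm:cl}\eqref{cl:len} there is an exact sequence $0\to\tau'\to i_Q^M\rho\to\tau\to0$ with $\rho$ irreducible cuspidal and $\tau'$ of finite length. In the exact sequence
$$T_i(i_Q^M\rho)\to T_i(\tau)\to T_{i-1}(\tau'),$$
the first term is finitely generated by Step 1 and the last by induction. Since $R$ is Noetherian, $T_i(\tau)$ is finitely generated.\qedhere
\end{enumerate}
\end{proof}

\section{The Euler characteristic}\label{sec:eu}

Let $P=MN$ and $\tau$ be as in Theorem \ref{B}. Given a homomorphism $\nu:M/M^0\to\Z$, make the field $\C(s)$ an $\cO_M$-algebra by $g\mapsto s^{\nu(g)}$. For $z\in\C^\times$, let $z^\nu$ be the character $g\mapsto z^{\nu(g)}$.

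\begin{theorem}\label{thm:ep}
For every $z\in\C^\times$,
$$\sum_i(-1)^i\dim_\C\Tor_i^G(V,i_P^G(z^\nu\tau))=\sum_i(-1)^i\dim_{\C(s)}\Tor_i^G\bigl(V,i_P^G(\tau\otimes\C(s))\bigr).$$
\end{theorem}

The left hand side is $\EP(i_P^G(z^{-\nu}\tilde\tau))$, and the right hand side does not involve $z$. As $\tau$ is arbitrary and the characters $z^\nu$ generate the group $\fX_M$, this implies Theorem \ref{B}.

\begin{proof}
Let $R\subset\C(s)$ be the discrete valuation ring of functions regular at $z$. It is an algebra over $\cO_{M,z^\nu}$. The $R$-modules $T_i=\Tor_i^G(V,i_P^G(\tau\otimes R))$ are finitely generated by Theorem \ref{thm:fin}, and vanish for large $i$ by \eqref{eq:dual} and Theorem \ref{thm:cl}\eqref{cl:dim}. The sequence $0\to R\xrightarrow{s-z}R\to\C_{z^\nu}\to0$ gives
$$\dim\Tor_i^G(V,i_P^G(z^\nu\tau))=\dim\coker(s-z\mid T_i)+\dim\ker(s-z\mid T_{i-1}).$$
On a finitely generated $R$-module, $\dim\coker(s-z)-\dim\ker(s-z)$ equals the rank, as one checks on $R$ and on $R/(s-z)^n$. So the left hand side in the theorem is $\sum_i(-1)^i\rank T_i$.

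By Lemma \ref{lem:frob}, $T_i$ is the homology of $\cF_\tau(r_P^GV_\bullet)\otimes_{\cO_M}R$. Since $\C(s)$ is flat over $R$, the same lemma gives $T_i\otimes_R\C(s)\cong\Tor_i^G(V,i_P^G(\tau\otimes\C(s)))$.
\end{proof}

\section{The cuspidal case}\label{sec:cusp}

We keep the notation of \S\ref{sec:sheaf}, with $P=M=G$. Let $\omega$ be the central character of $\rho$, let $\Lambda_H=\Lambda\cap H$, and put $d=\rank\Lambda_H$. The ring
$$B=\cO\big/\bigl(\eta(\lambda)\omega(\lambda)\lambda-1:\lambda\in\Lambda_H\bigr)$$
is the coordinate ring of a coset $\fY$ of the subgroup of $\fX_G$ consisting of the characters trivial on $\Lambda_H$. Thus $\fY$ is smooth, of pure codimension $d$.

\begin{theorem}\label{thm:cusp}
If $H$ is the group of $F$-points of an algebraic subgroup, then $\cF$ is a projective $B$-module.
\end{theorem}

The hypothesis on $H$ enters through the following lemma.

\begin{lemma}\label{lem:free}
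For such $H$, the group $\Lambda/\Lambda_H$ acts freely on $H\backslash G/K$.
\end{lemma}

\begin{proof}
If $\lambda\in\Lambda$ fixes $HgK$, then $\lambda k\in H$ for some $k\in gKg^{-1}$. By Chevalley's theorem \cite[Theorem 4.27]{Mil}, $H$ is the stabilizer of a line $Fv$ in a finite dimensional algebraic representation of $G$ over $F$. So $\lambda kv=cv$ with $c\in F^\times$.

Write $v=\sum v_\alpha$ as a sum of nonzero vectors of distinct weights for the maximal split central torus. The weight spaces are $G$-stable, so $kv_\alpha=c\,\alpha(\lambda)^{-1}v_\alpha$. Since $k$ lies in a compact group, $|\alpha(\lambda)|=|c|$. The numbers $\alpha(\lambda)$ are powers of $\varpi$, so they are all equal. Hence $\lambda v\in Fv$, that is, $\lambda\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The space $V^K$ is a direct sum of lines indexed by a $\Lambda$-stable subset of $H\backslash G/K$, and $\Lambda_H$ acts on it by $\eta$. By Lemma \ref{lem:free}, it is free over $\C[\Lambda]/(\lambda-\eta(\lambda):\lambda\in\Lambda_H)$. Hence $\Phi(V)$ is free over $B$. By Lemma \ref{lem:av}, $\cF$ is a direct summand of it.
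\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The stalks of $\cF$ vanish outside $\fY$. For $\chi\in\fY$, Theorems \ref{thm:sheaf}\eqref{sh:fg} and \ref{thm:cusp} show that $\cF_\chi$ is free over $B_\chi$, of finite rank $n(\chi)$. This is also the rank at the generic point of the component of $\fY$ through $\chi$, so $n$ is constant on each component.

The ring $B_\chi$ is the quotient of $\cO_\chi$ by a regular sequence of length $d$. The Koszul resolution and Theorem \ref{D}(1) therefore give
$$m^i(\chi^{-1}\tilde\rho)=\dim\Tor_i^{\cO_\chi}(\cF_\chi,\C_\chi)=\binom di\,n(\chi).$$
Apply this with $\tilde\rho$ in place of $\rho$. Then $\fX'$ is the image under $\chi\mapsto\chi^{-1}$ of the union of the components of $\fY$ on which $n\neq0$.
\end{proof}

\appendix

\section{Two variants of the hypotheses}\label{app}

Here, and only here, we quote results from Bernstein's theory.

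\subsection{Locally finitely generated representations}
In \cite[\S5 and Appendix B]{AS}, the constancy of the Euler characteristic is proved for any $V\in\cM(G)$ such that each $V^K$ is finitely generated over the Hecke algebra. Our proofs of Theorems \ref{A} and \ref{B} use no special property of $V$ other than Theorem \ref{thm:sheaf}\eqref{sh:fg}, and this holds for such $V$ too.

Indeed, $\sigma=i_P^G(\rho\otimes\cO_M)$ is generated by $\sigma^K$ for some compact open $K\subset G$ (see \cite{Ber} or \cite[Chapter VI]{Ren}). So $\cF\cong V\otimes_G\sigma$ is spanned by the image of $V^K\otimes\sigma^K$. If $v_1,\dots,v_n$ generate $V^K$ over the Hecke algebra, it is spanned by the images of the spaces $v_j\otimes\sigma^K$. Finally, $\sigma^K$ is finitely generated over $\cO_M$, because $P\backslash G/K$ is finite and $\rho$ is admissible.

\subsection{Admissible representations of infinite length}
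Suppose that ``admissible'' means only that every $\pi^K$ is finite dimensional, both in the hypothesis and in the conclusion of \cite[Theorem A]{AS}. The statement is then: if (a) holds and $m^0$ is finite on all admissible representations, so is every $m^i$. This also follows from our argument.

By the Bernstein decomposition \cite{Ber}, $\cM(G)$ is a product of blocks indexed by the inertial classes of cuspidal data. The admissible representations are exactly the sums $\pi=\bigoplus\pi_{\mathfrak s}$ with one component of finite length in each block, and $\Ext^i_G(V,\pi)=\prod\Ext_G^i(V,\pi_{\mathfrak s})$. So the hypothesis forces $m^0$ to vanish on the finite length objects of all but finitely many blocks.

Take a block on which it vanishes. The multiplicity sheaves of the cuspidal data of the contragredient block have zero fibers. They vanish by Theorem \ref{thm:sheaf}\eqref{sh:fg} and Nakayama's lemma. Run the proof of Theorem \ref{thm:fin} in that contragredient block, with $P=G$, $R=\C$, and ``zero'' in place of ``finitely generated''. It shows that all $m^i(\pi_{\mathfrak s})$ vanish. Theorem \ref{A} applies to each of the finitely many remaining blocks.

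\end{document}
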